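\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Conformal metrics with vanishing moments]{Sharp Inequalities for One Dimensional Conformal Metrics with Vanishing Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the two second order inequalities of Ni and Zhu, one of which is the planar Blaschke--Santal\'o inequality, come from the first two members of an infinite sequence of sharp inequalities on $S^1$. The $n$-th member holds when $n-1$ moments of the length element vanish, and we compute its deficit exactly. We also give a form of it with no condition on the metric, extend it to the optimal range of exponents, and prove a sharp fourth order companion.
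\end{abstract}

\maketitle

\section{Introduction}

Sharp Sobolev inequalities single out the canonical metrics of a conformal class and control the flows that lead to them. Since the work of Aubin it has been understood that such inequalities improve when the volume element is well distributed, for instance when some of its moments vanish. With moments of higher order, however, the exact form of the improved inequality is known in very few cases.

In this paper we find the exact form, for moments of all orders, in the one dimensional conformal geometry of Ni and Zhu \cite{NZ1}. Let $g_s=d\theta\otimes d\theta$ be the standard metric on $S^1$. For $u>0$ the metric $g=u^{-4}g_s$ has length element $d\sigma=u^{-2}d\theta$, and for $\alpha>0$ its {\it $\alpha$-scalar curvature} is $R^\alpha_g=u^3(\alpha u_{\theta\theta}+u)$. We put $\omega=\alpha^{-1/2}$ and
$$
\kappa=\omega^2R^\alpha_g,\qquad
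E_\omega(u)=\int_0^{2\pi}(u_\theta^2-\omega^2u^2)d\theta,\qquad
L(u)=\int_0^{2\pi}u^{-2}d\theta .
$$
Thus $L(u)$ is the length, and $-E_\omega(u)=\int\kappa\,d\sigma$ is the total curvature. Theorems 2 and 1 of \cite{NZ1} treat the values $\omega=\frac12$ and $\omega=1$. They state that, for positive $u\in H^1(S^1)$,
\begin{align}
E_{1/2}(u)L(u)&\ge-\pi^2,\label{old1}\\
E_1(u)L(u)&\ge-4\pi^2\qquad\mbox{if }\int_0^{2\pi}u^{-3}e^{i\theta}d\theta=0.\label{old2}
\end{align}
The second is the general Blaschke--Santal\'o inequality. Our main result continues this list to every $\omega=n/2$.

\begin{theorem}\label{thm1}
Let $n\ge1$ be an integer. If $u\in H^1(S^1)$ is positive and
\begin{equation}\label{mom}
\int_0^{2\pi}\frac{e^{ik\theta}}{u^2(\theta)}d\theta=0,\qquad 1\le k\le n-1,
\end{equation}
then
\begin{equation}\label{main}
\int_0^{2\pi}\Big(u_\theta^2-\frac{n^2}4u^2\Big)d\theta\int_0^{2\pi}u^{-2}d\theta\ge-n^2\pi^2 .
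\end{equation}
The extremal functions are exactly
\begin{equation}\label{ext}
u(\theta)=c\sqrt{\lambda^2\cos^2\frac{n\theta-\gamma}2+\lambda^{-2}\sin^2\frac{n\theta-\gamma}2},\qquad c,\lambda>0,\ \gamma\in\mathbf R .
\end{equation}
\end{theorem}

The proof gives an identity, (\ref{deficit}) below: the deficit is the sum of a square and of the hyperbolic area of a holomorphic map attached to $u$. The case $n=1$ is (\ref{old1}). The case $n=2$ contains (\ref{old2}), as the following corollary shows.

\begin{corollary}\label{cor1}
For each positive $u\in H^1(S^1)$ there is a unique $\ell$ in the span of $\cos\theta$ and $\sin\theta$ with $u+\ell>0$ and $\int_0^{2\pi}(u+\ell)^{-2}e^{i\theta}d\theta=0$, and
$$
E_1(u)L(u+\ell)\ge-4\pi^2 .
$$
If $\int_0^{2\pi}u^{-3}e^{i\theta}d\theta=0$, then $L(u)\le L(u+\ell)$, strictly unless $\ell=0$. In particular (\ref{old2}) holds.
\end{corollary}

Theorem \ref{thm1} is optimal in three senses. In particular, the change from the weight $u^{-3}$ to the weight $u^{-2}$ cannot be avoided.

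\begin{proposition}\label{prop1}
{\rm(i)} If $\omega>n/2$, then $E_\omega L$ is unbounded below under (\ref{mom}).

{\rm(ii)} If a positive $u\in H^1(S^1)$ violates (\ref{mom}), then $E_{n/2}$ is unbounded below on the smooth positive $v$ such that $v^{-2}$ and $u^{-2}$ have the same Fourier coefficients of orders $0,\dots,n-1$.

{\rm(iii)} Let $q\ne0,2$ be real. For all large $n$, (\ref{main}) fails for some smooth positive $u$ with $\int_0^{2\pi}u^{-q}e^{ik\theta}d\theta=0$ for $1\le k\le n-1$.
\end{proposition}

By (ii), an inequality valid for all metrics must have coefficients which depend on the moments. Such an inequality exists. Given $u$ and $n$, let $\varphi(z)$ be the orthonormal polynomial of degree $n-1$, with positive leading coefficient, of the measure $u^{-2}d\theta/2\pi$ on the circle $z=e^{i\theta}$. Its zeros $a_1,\dots,a_{n-1}$ lie in the open unit disc $D$ (see \cite[\S1.7]{Si}). Put $a_0=0$ and
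\begin{equation}\label{beta}
\beta(\theta)=\sum_{j=0}^{n-1}\frac{1-|a_j|^2}{|e^{i\theta}-a_j|^2}.
\end{equation}
Both $\varphi$ and $\beta$ depend only on the Fourier coefficients of $u^{-2}$ of orders $0,\dots,n-1$.

\begin{theorem}\label{thm2}
For every $n\ge1$ and every positive $u\in H^1(S^1)$, the function $w=u/|\varphi(e^{i\theta})|$ satisfies
$$
\int_0^{2\pi}\Big(\frac{w_\theta^2}{\beta}-\frac\beta4w^2\Big)d\theta\ge-\frac{n\pi}2 .
$$
Equality occurs exactly when $u^2$ is a trigonometric polynomial of degree at most $n$.
\end{theorem}

Under (\ref{mom}) we have $\beta=n$ and $|\varphi|$ is constant, so this reduces to Theorem \ref{thm1}.

\medskip

Condition (\ref{mom}) survives the addition of a constant to $u^{-2}$. This allows us to pass from the critical exponent to a whole interval of exponents. For real $m$ define $\Phi_m$ on $(0,\infty)$ by $\Phi_m''(x)=x^{m-2}$ and $\Phi_m(1)=\Phi_m'(1)=0$.

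\begin{theorem}\label{thm3}
Let $n\ge1$ and $-1\le m\le2$. If $\rho\in H^1(S^1)$ is positive, has mean value $1$, and $\int_0^{2\pi}\rho e^{ik\theta}d\theta=0$ for $1\le k\le n-1$, then
\begin{equation}\label{gns}
\int_0^{2\pi}\rho^{m-2}\rho_\theta^2\,d\theta\ge2n^2\int_0^{2\pi}\Phi_m(\rho)d\theta .
\end{equation}
The constant $2n^2$ is best possible, and for $-1<m<2$ the only extremal is $\rho=1$. If $m\notin[-1,2]$, then (\ref{gns}) is false for every $n$.
\end{theorem}

For $m=1$ this is the logarithmic Sobolev inequality $\int\rho_\theta^2/\rho\ge2n^2\int\rho\log\rho$. For $m=2/p$ and $\rho=u^p/\|u\|_p^p$, with norms taken in $d\theta/2\pi$, it reads
$$
\|u_\theta\|_2^2\ge\frac{n^2}{p-2}\big(\|u\|_p^2-\|u\|_2^2\big),\qquad p\in(-\infty,-2]\cup[1,\infty),\ p\neq2 .
$$

\medskip

The remaining two inequalities of \cite{NZ1} are of fourth order, and bound the total $Q$-curvature from below when $\omega=\frac12$ or $\omega=1$. For $\omega=1$ an orthogonality condition is assumed, and under that condition the sharp constant was found in \cite{NZ2}. Both follow from an upper bound for the deficit in (\ref{main}), which needs no orthogonality.

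\begin{theorem}\label{thm4}
Let $\omega>0$ and $N=\lfloor2\omega\rfloor+1$. Let $u\in H^2(S^1)$ be positive with $L(u)=2\pi$, and put $\overline\kappa=\frac1{2\pi}\int\kappa\,d\sigma$. Then
\begin{equation}\label{var}
\frac1{2\pi}\int(\kappa-\overline\kappa)^2d\sigma\ge(N^2-4\omega^2)(\omega^2-\overline\kappa).
\end{equation}
The factor $N^2-4\omega^2$ is best possible. The inequality
\begin{equation}\label{four}
\int_0^{2\pi}(v_{\theta\theta}^2-10\omega^2v_\theta^2+9\omega^4v^2)d\theta\left(\int_0^{2\pi}v^{-2/3}d\theta\right)^3\ge144\pi^4\omega^4
\end{equation}
holds for all positive $v\in H^2(S^1)$ if and only if $N^2\ge6\omega^2$. Equality in (\ref{var}), and in that range equality in (\ref{four}) with $v=u^3$, occurs exactly when $\kappa$ is constant.
\end{theorem}

For $\omega=n/2$, $L(u)=2\pi$ and $u$ as in (\ref{mom}), Theorems \ref{thm1} and \ref{thm4} together give
$$
0\le\frac{n^2}4-\overline\kappa\le\frac1{2n+1}\cdot\frac1{2\pi}\int(\kappa-\overline\kappa)^2d\sigma .
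$$

Inequality (\ref{old1}) was found, in several forms, by Schwartz \cite{Sc}, by Exner, Harrell and Loss \cite{EHL}, and by Ai, Chou and Wei \cite{ACW}; see also Hang \cite{H}. The closest earlier result to ours is due to Bernstein and Mettler \cite[Theorem 1.1]{BM}. Their inequality $\mathcal E_G^*\ge0$ for closed convex curves of curvature $u^2$ is the case $n=2$ of Theorem \ref{thm1}, and they prove it by the direct method. It is tied to the ovals problem of Benguria and Loss, recently solved by Suragan \cite{Su}. These works involve at most the first moment. To our knowledge Theorem \ref{thm1} is new for every $n\ge3$, as are the formula for its deficit and Theorem \ref{thm2}.

Our model is the sequence of Lebedev--Milin inequalities with vanishing moments, which Widom \cite{W} derived from Szeg\H{o}'s theory of Toeplitz determinants. For moment conditions on higher dimensional spheres see \cite{CH,HW,FJWX}. The case $n=1$ of Theorem \ref{thm3} is the familiar family of interpolation inequalities on the circle; see \cite{DELL} and its references. The factorization used in Section 3 is a form of Khrushchev's formula \cite{Kh}. Completing a square against the first order equation of the extremals is Bogomolny's device, and a link between the Schwarzian action and hyperbolic area is familiar from two dimensional gravity.

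Section 2 contains the identity on which Theorems \ref{thm1}--\ref{thm3} rest. Theorems \ref{thm1} and \ref{thm2} are deduced in Section 3, and Corollary \ref{cor1} and Proposition \ref{prop1} in Section 4. Sections 5 and 6 are devoted to Theorems \ref{thm3} and \ref{thm4}.

\section{An Identity on the Disc}

Let $\mathcal S$ be the set of functions $f$ which are holomorphic in $D$ and continuous on $\overline D$, with $\max|f|<1$ and boundary values in $H^1(S^1)$. The hyperbolic area of $f(D)$, counted with multiplicity, is
$$
\mathcal A(f)=\int_D\frac{4|f'|^2}{(1-|f|^2)^2}dx\,dy=-\int_D\Delta\log(1-|f|^2)\,dx\,dy .
$$
If $f$ is holomorphic near $\overline D$, then $f_\theta=if_r$ on $S^1$, and the divergence theorem gives
\begin{equation}\label{area}
\mathcal A(f)=\int_0^{2\pi}\frac{2\im(\bar ff_\theta)}{1-|f|^2}d\theta .
\end{equation}
Let $b$ be a finite Blaschke product with zeros $a_0,\dots,a_{n-1}$, and define $\beta$ by (\ref{beta}). On $S^1$ we have $|b|=1$ and $b_\theta=i\beta b$.

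\begin{proposition}\label{prop2}
For $f\in\mathcal S$ write
$$
F=\frac{1+bf}{1-bf}=\rho+i\tau,\qquad w=\rho^{-1/2},
$$
with $\rho,\tau$ real. Then
\begin{equation}\label{id}
\int_0^{2\pi}\Big(\frac{w_\theta^2}\beta-\frac\beta4w^2\Big)d\theta+\frac{n\pi}2
=\int_0^{2\pi}\frac1\beta\Big(w_\theta-\frac\beta2\tau w\Big)^2d\theta+\frac12\mathcal A(f).
\end{equation}
The right side vanishes if and only if $f$ is constant.
\end{proposition}

\begin{proof}
As $r\uparrow1$, the functions $f(rz)$ converge to $f$ in $H^1(S^1)$, and their areas increase to $\mathcal A(f)$. So for (\ref{id}) we may assume that $f$ is holomorphic near $\overline D$. Put $B=bf$. Then
\begin{equation}\label{alg}
\rho=\frac{1-|B|^2}{|1-B|^2}>0,\qquad
\frac{4|B|^2}{1-|B|^2}=\frac{|F-1|^2}\rho=\rho-2+w^2+\tau^2w^2 .
\end{equation}
On $S^1$ the Cauchy--Riemann equations give $\tau_\theta=\rho_r$. Since $\log|1-B|$ is harmonic,
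\begin{equation}\label{s1}
\int_0^{2\pi}\tau_\theta w^2d\theta=\int_0^{2\pi}(\log\rho)_r\,d\theta=\int_D\Delta\log\rho\,dx\,dy=-\mathcal A(B).
\end{equation}
On $S^1$ we also have $|B|=|f|$ and $\im(\bar BB_\theta)=\im(\bar ff_\theta)+\beta|B|^2$. Hence, by (\ref{area}) and (\ref{alg}),
\begin{equation}\label{s2}
\mathcal A(B)=\mathcal A(f)+\frac12\int_0^{2\pi}\beta(\rho-2+w^2+\tau^2w^2)d\theta .
\end{equation}
The function $\beta$ is the sum of the Poisson kernels of the points $a_j$, and $F(a_j)=1$. Therefore
\begin{equation}\label{s3}
\int_0^{2\pi}\beta\rho\,d\theta=\int_0^{2\pi}\beta\,d\theta=2\pi n .
\end{equation}
We now expand the square, integrate by parts, and use (\ref{s1})--(\ref{s3}):
\begin{align*}
\int_0^{2\pi}\frac1\beta\Big(w_\theta-\frac\beta2\tau w\Big)^2d\theta
&=\int_0^{2\pi}\Big(\frac{w_\theta^2}\beta+\frac12\tau_\theta w^2+\frac\beta4\tau^2w^2\Big)d\theta\\
&=\int_0^{2\pi}\Big(\frac{w_\theta^2}\beta-\frac\beta4(\rho-2+w^2)\Big)d\theta-\frac12\mathcal A(f)\\
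&=\int_0^{2\pi}\Big(\frac{w_\theta^2}\beta-\frac\beta4w^2\Big)d\theta+\frac{n\pi}2-\frac12\mathcal A(f).
\end{align*}
This is (\ref{id}).

If the right side of (\ref{id}) vanishes, then $\mathcal A(f)=0$ and $f$ is constant. Conversely, let $f$ be constant. Then $B_\theta=i\beta B$, so $F_\theta=\frac{i\beta}2(F^2-1)$. The real part of this equation is $\rho_\theta=-\beta\rho\tau$, that is, $w_\theta=\frac\beta2\tau w$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We begin with Theorem \ref{thm2}. Let $d\mu=u^{-2}d\theta/2\pi$, and let
$$
\varphi^*(z)=z^{n-1}\overline{\varphi(1/\bar z)},\qquad b(z)=\frac{z\varphi(z)}{\varphi^*(z)} .
$$
Then $b$ is a Blaschke product with zeros $a_0,\dots,a_{n-1}$, and $|\varphi^*|=|\varphi|$ on $S^1$.

\begin{lemma}\label{lem1}
There is a unique $f\in\mathcal S$ such that $w^{-2}=\re\dfrac{1+bf}{1-bf}$ on $S^1$.
\end{lemma}

\begin{proof}
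The function $\rho=w^{-2}=|\varphi|^2u^{-2}$ is positive, belongs to $H^1(S^1)$, and has mean value $1$. With $\xi=e^{i\theta}$, put
$$
F(z)=\frac1{2\pi}\int_0^{2\pi}\frac{\xi+z}{\xi-z}\rho\,d\theta=1+2z\int\frac{|\varphi(\xi)|^2}{\xi-z}d\mu .
$$
This is the only holomorphic function with $F(0)=1$ whose real part has boundary values $\rho$, which gives uniqueness. Its boundary values lie in $H^1(S^1)$, it is continuous on $\overline D$, and $\re F\ge\min\rho>0$. Hence $B=(F-1)/(F+1)$ belongs to $\mathcal S$.

As a polynomial in $\xi$, the quotient $(\varphi(\xi)-\varphi(z))/(\xi-z)$ has degree less than $n-1$, so it is orthogonal to $\varphi$. It follows that
$$
F(z)-1=2z\varphi(z)\int\frac{\overline{\varphi(\xi)}}{\xi-z}d\mu .
$$
Thus $f=B/b$ is holomorphic in $D$. Since $|b|=1$ on $S^1$, the maximum principle shows that $f\in\mathcal S$.
\end{proof}

The inequality of Theorem \ref{thm2} now follows from Proposition \ref{prop2}. Equality holds precisely when $f$ is a constant $c\in D$, that is, when $u$ equals
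\begin{equation}\label{uc}
u_c:=\frac{|\varphi^*-cz\varphi|}{\sqrt{1-|c|^2}},\qquad z=e^{i\theta}.
\end{equation}
In that case $u^2$ is a trigonometric polynomial of degree at most $n$.

Conversely, suppose that $u^2$ is such a polynomial. By the Fej\'er--Riesz theorem $u=|h|$ on $S^1$, where $h$ is a polynomial of degree at most $n$ with no zero in $\overline D$. The polynomial $\psi(z)=z^n\overline{h(1/\bar z)}$ has degree $n$ and norm $1$ in $L^2(\mu)$. For $0\le k<n$,
$$
\int\psi\,\bar z^k\,d\mu=\frac1{2\pi}\int_0^{2\pi}\frac{z^{n-k}}{h}d\theta=0 .
$$
So $\psi$ is, up to a unimodular factor, the orthonormal polynomial $\varphi_n$ of degree $n$, and $u=|\varphi_n|$ on $S^1$. The Szeg\H{o} recursion \cite[\S1.5]{Si} states that $\varphi_n=(z\varphi-\bar c\varphi^*)/\sqrt{1-|c|^2}$ for some $c\in D$. Taking absolute values on $S^1$, we get $u=u_c$. This proves Theorem \ref{thm2}.

\medskip

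For Theorem \ref{thm1} we may scale $u$ so that $L(u)=2\pi$. Condition (\ref{mom}) says that $z^{n-1}$ is orthogonal in $L^2(\mu)$ to the lower powers of $z$. Hence $\varphi=z^{n-1}$, $b=z^n$, $\beta=n$ and $w=u$. Multiplying (\ref{id}) by $n$, we obtain
\begin{equation}\label{deficit}
E_{n/2}(u)+\frac{n^2\pi}2=\int_0^{2\pi}\Big(u_\theta-\frac n2\tau u\Big)^2d\theta+\frac n2\mathcal A(f),
\end{equation}
where $\tau$ is the conjugate function of $u^{-2}$ and $u^{-2}+i\tau=(1+z^nf)/(1-z^nf)$. This gives (\ref{main}).

Equality means that $u^2=|1-cz^n|^2/(1-|c|^2)$ for some $c\in D$. Writing $c=-|c|e^{-i\gamma}$ and $\lambda^2=(1+|c|)/(1-|c|)$, we find the functions (\ref{ext}), up to scaling. They have period $2\pi/n$, so they do satisfy (\ref{mom}). Theorem \ref{thm1} is proved.

\section{The Blaschke--Santal\'o inequality and optimality}

\begin{proof}[Proof of Corollary \ref{cor1}]
In the span of $\cos\theta$ and $\sin\theta$, the set $\{\ell:u+\ell\ge0\}$ is compact and convex. On it $G(\ell)=\int_0^{2\pi}(u+\ell)^{-1}d\theta$ is lower semicontinuous, and strictly convex where finite. Let $\ell$ be its minimum point.

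We claim that $u+\ell>0$. If $u+\ell$ vanishes at $\theta_0$, then $(u+\ell)^2\le C|\theta-\theta_0|$, so $(u+\ell)^{-2}$ is not integrable. Put $u_t=u+t\ell$ for $0<t<1$, and $\eta=\min u$. By Fatou's lemma,
$$
t\frac d{dt}G(t\ell)=\int_0^{2\pi}\frac{u-u_t}{u_t^2}d\theta\ge\int_0^{2\pi}\Big(\frac\eta{2u_t^2}-\frac1{2\eta}\Big)d\theta\to+\infty\quad\mbox{as }t\uparrow1 .
$$
But a convex function on $[0,1]$ with its minimum at $1$ is nonincreasing. The claim follows.

So $\ell$ is the unique interior critical point of $G$, and the critical point equation is $\int_0^{2\pi}(u+\ell)^{-2}e^{i\theta}d\theta=0$. Since $E_1(u+\ell)=E_1(u)$, Theorem \ref{thm1} with $n=2$ gives $E_1(u)L(u+\ell)\ge-4\pi^2$.

If $\int_0^{2\pi}u^{-3}e^{i\theta}d\theta=0$, the strict convexity of $x^{-2}$ gives
$$
L(u+\ell)\ge L(u)-2\int_0^{2\pi}\ell u^{-3}d\theta=L(u),
$$
with equality only for $\ell=0$. This yields (\ref{old2}) when $E_1(u)<0$, and otherwise (\ref{old2}) is trivial.
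\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
(i) For the functions (\ref{ext}) with $c=1$ we have $L(u)=2\pi$ and
$$
E_\omega(u)=-\frac{n^2\pi}2-\pi\Big(\omega^2-\frac{n^2}4\Big)(\lambda^2+\lambda^{-2}).
$$
Let $\lambda\to\infty$.

(ii) We keep the notation of Section 3. On $S^1$ we have $|\varphi|^2=z^{1-n}\varphi\varphi^*$. So for any $f\in\mathcal S$,
$$
|\varphi|^{-2}\re\frac{1+bf}{1-bf}=|\varphi|^{-2}+2\re\frac{z^nf}{(\varphi^*)^2(1-bf)} .
$$
The Fourier coefficients of this function of orders $0,\dots,n-1$ do not depend on $f$. By Lemma \ref{lem1}, they are therefore the same for $u^{-2}$ and for each $u_c^{-2}$, where $u_c$ is given by (\ref{uc}).

Write $p=\varphi^*-cz\varphi=\sum_{j=0}^np_j(c)z^j$. Since $\big||p|_\theta\big|\le|(e^{-in\theta/2}p)_\theta|$, we have
$$
(1-|c|^2)E_{n/2}(u_c)\le-2\pi\sum_{j=0}^nj(n-j)|p_j(c)|^2 .
$$
As (\ref{mom}) fails, $\varphi$ is not a multiple of $z^{n-1}$, and $\varphi^*$ is not constant. Hence $p_j(0)\ne0$ for some $1\le j\le n-1$. The function $p_j$ is affine, so it is nonzero at one of the points $\pm1$. As $c$ tends to that point, $E_{n/2}(u_c)\to-\infty$.

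(iii) Let $U_a(x)=(\cosh a-\sinh a\cos x)^{1/2}$. This is an extremal for $n=1$, with $L(U_a)=2\pi$ and $E_{1/2}(U_a)=-\pi/2$. As $a\to0$,
$$
I(a):=\frac1{2\pi}\int_0^{2\pi}U_a^{-q}dx=1+\frac{q(q-2)}{16}a^2+O(a^3).
$$
So we can choose a smooth $2\pi$-periodic function $a(y)$ for which $c(y)=I(a(y))^{1/q}$ is not constant. Put $U(x,y)=c(y)U_{a(y)}(x)$. For each $y$, the mean value of $U^{-q}$ in $x$ is $1$. If $\langle\cdot\rangle$ denotes the mean value over the torus, the Cauchy--Schwarz inequality gives
$$
\Lambda(U):=\Big\langle U_x^2-\frac14U^2\Big\rangle\langle U^{-2}\rangle=-\frac14\langle c^2\rangle\langle c^{-2}\rangle<-\frac14 .
$$
Let $W^{-q}$ be the Fej\'er mean of $U^{-q}$ of degree $d$ in the variable $y$. It is smooth and positive, and its mean value in $x$ is still $1$. Since $W\to U$ in $C^1$ as $d\to\infty$, we may fix $d$ with $\Lambda(W)<-\frac14$.

Now set $u_n(\theta)=W((n+d)\theta,\theta)$. The frequencies of $u_n^{-q}-1$ have the form $j(n+d)+l$ with $j\ne0$ and $|l|\le d$, so they are at least $n$ in absolute value. On the other hand, $\int_0^{2\pi}H((n+d)\theta,\theta)d\theta\to2\pi\langle H\rangle$ for every continuous function $H$ on the torus. Therefore
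$$
\lim_{n\to\infty}n^{-2}E_{n/2}(u_n)L(u_n)=4\pi^2\Lambda(W)<-\pi^2 .\qedhere
$$
\end{proof}

\section{Other exponents}

We prove Theorem \ref{thm3}. For $t\ge0$ let
$$
\Psi_t(x)=\frac12\Big(\frac1{x+t}-\frac1{1+t}+\frac{x-1}{(1+t)^2}\Big)=\frac{(x-1)^2}{2(1+t)^2(x+t)} .
$$
Then $\Psi_t''=(x+t)^{-3}$ and $\Psi_t(1)=\Psi_t'(1)=0$. The function $u=(\rho+t)^{-1/2}$ satisfies (\ref{mom}), and $L(u)=2\pi(1+t)$. For this $u$, inequality (\ref{main}) becomes
\begin{equation}\label{shift}
\int_0^{2\pi}\frac{\rho_\theta^2}{(\rho+t)^3}d\theta\ge n^2\int_0^{2\pi}\Big(\frac1{\rho+t}-\frac1{1+t}\Big)d\theta=2n^2\int_0^{2\pi}\Psi_t(\rho)d\theta .
\end{equation}
The case $t=0$ is (\ref{gns}) for $m=-1$. The case $m=2$ follows from Parseval's formula.

For $-1<m<2$ the number $C_m=\int_0^\infty t^m(1+t)^{-3}dt$ is finite, and
$$
\int_0^\infty\frac{t^m\,dt}{(x+t)^3}=C_mx^{m-2},\qquad\int_0^\infty t^m\Psi_t(x)dt=C_m\Phi_m(x).
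$$
The first formula follows by scaling, and the second by integrating the first twice from $x=1$. Multiplying (\ref{shift}) by $t^m$ and integrating in $t$, we obtain (\ref{gns}).

If equality holds for such an $m$, it holds in (\ref{shift}) for almost every $t$. By (\ref{ext}), $P_t=(\rho+t)^{-1}$ is then a trigonometric polynomial. For two such values $s\ne t$ we have $P_s-P_t=(t-s)P_sP_t$. Comparing degrees, we see that $P_s$ or $P_t$ is constant, so $\rho=1$.

For any $m$, the functions $\rho=1+\epsilon\cos n\theta$ with $\epsilon\to0$ show that $2n^2$ cannot be increased.

Finally, take $\rho=1+\epsilon\cos n\theta+s\epsilon^2\cos2n\theta$. Taylor expansion gives
$$
\frac1{2\pi n^2}\int_0^{2\pi}\big(\rho^{m-2}\rho_\theta^2-2n^2\Phi_m(\rho)\big)d\theta
=\Big(\frac32s^2+\frac{m-2}2s+\frac{(m-2)(m-3)}{32}\Big)\epsilon^4+O(\epsilon^5).
$$
For $s=(2-m)/6$ the coefficient of $\epsilon^4$ is $(m+1)(2-m)/96$, which is negative when $m\notin[-1,2]$. This completes the proof.

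\section{Fourth order inequalities}

To prove Theorem \ref{thm4} we use the quasimomentum of Hill's equation
\begin{equation}\label{hill}
y_{\sigma\sigma}+(\kappa+\zeta)y=0,
\end{equation}
where $\kappa$ is smooth, real and $2\pi$-periodic in $\sigma$. The following facts are classical; see \cite{MO,JM,Ko}. There is a function $K(\zeta)$, holomorphic for $\im\zeta>0$ and continuous up to the real axis, such that:
\begin{enumerate}
\item[(a)] $\re K>0$ and $\im K>0$ when $\im\zeta>0$.
\item[(b)] For real $t$, $\re K(t)$ is the rotation number, that is, $\pi$ times the mean number of zeros per unit length of a nonzero real solution of (\ref{hill}) with $\zeta=t$. On the spectrum of $-\partial_\sigma^2-\kappa$, the function $K$ is real and strictly increasing on each band. On each gap $\im K>0$, and $2\re K$ is a constant nonnegative integer. If all solutions are bounded for $\zeta=t$, then $t$ is an interior point of the spectrum.
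\item[(c)] With bars denoting mean values in $\sigma$, as $\zeta\to i\infty$ along the imaginary axis,
$$
K(\zeta)=\zeta^{1/2}+\frac12\overline\kappa\,\zeta^{-1/2}-\frac18\overline{\kappa^2}\,\zeta^{-3/2}+o(|\zeta|^{-3/2}).
$$
\end{enumerate}

Let $L(u)=2\pi$, and write
$$
V=\overline{\kappa^2}-\overline\kappa^{\,2},\qquad\delta=\omega^2-\overline\kappa,\qquad\nu=N^2-4\omega^2>0 .
$$
We have to show that $V\ge\nu\delta$.

Assume first that $u$ is smooth. Since $\partial_\sigma=u^2\partial_\theta$, a direct computation shows that $u^{-1}\cos\omega\theta$ and $u^{-1}\sin\omega\theta$ solve (\ref{hill}) with $\zeta=0$. They are bounded, and $\theta$ increases by $2\pi$ when $\sigma$ does. So $0$ is interior to the spectrum and $K(0)=\omega$. By (b), for each $t>0$ one of the following holds:
\begin{equation}\label{alt}
K(t)\in(\omega,\infty),\qquad\mbox{or}\qquad K(t)=\frac j2+ih\ \mbox{ with an integer }j\ge N\mbox{ and }h>0 .
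\end{equation}

Put $M=K^2-\omega^2$. By (a), $\im M>0$ in the upper half plane, and by (c),
\begin{equation}\label{asym}
M(is)=is-\delta+\frac{iV}{4s}+o(s^{-1})\qquad\mbox{as }s\to+\infty .
\end{equation}
The Herglotz representation of $\im M$ is therefore
$$
\im M(is)=s+\frac1\pi\int_{\mathbf R}\frac{s\,\im M(t)}{t^2+s^2}dt .
$$
By (\ref{asym}) and monotone convergence we obtain the known trace formula
\begin{equation}\label{trace}
\frac1\pi\int_{\mathbf R}\im M(t)dt=\frac V4 .
\end{equation}

Next, $\arg M$ is harmonic with values in $(0,\pi)$, so it is the Poisson integral of its boundary values. Bounding these by $\pi$ on the negative axis, we get
$$
\arg M(is)-\frac\pi2\le\frac1\pi\int_0^\infty\frac{s\arg M(t)}{t^2+s^2}dt\le\frac1{\pi s}\int_0^\infty\arg M(t)dt .
$$
By (\ref{asym}) the left side is $\delta/s+o(s^{-1})$. Hence
\begin{equation}\label{arg}
\delta\le\frac1\pi\int_0^\infty\arg M(t)dt .
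\end{equation}
In the first case of (\ref{alt}), $\arg M(t)=\im M(t)=0$. In the second, $\im M(t)=jh$ and
\begin{equation}\label{key}
\arg M(t)=\arctan\frac h{j/2-\omega}+\arctan\frac h{j/2+\omega}<\frac{4jh}{j^2-4\omega^2}\le\frac4\nu\im M(t).
\end{equation}
Combining (\ref{trace})--(\ref{key}), we obtain $\nu\delta\le V$. This proves (\ref{var}) for smooth $u$, and by approximation for all positive $u\in H^2(S^1)$.

If $u$ is smooth and equality holds, then (\ref{key}) and (\ref{trace}) force $\im M=0$ on $\mathbf R$, so $V=0$. Conversely, a constant $\kappa$ equals $\omega^2$ because $K(0)=\omega$, and then $V=\delta=0$.

To treat extremals in $H^2$, and to pass to (\ref{four}), let $v=u^3$. Integration by parts gives $\int_0^{2\pi}v_{\theta\theta}^2d\theta=9\int_0^{2\pi}u^4u_{\theta\theta}^2d\theta$, and so, as in \cite{NZ1},
\begin{equation}\label{Q}
\int_0^{2\pi}(v_{\theta\theta}^2-10\omega^2v_\theta^2+9\omega^4v^2)d\theta=9\int\kappa^2d\sigma .
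\end{equation}
An extremal for (\ref{var}) minimizes $V-\nu\delta$ under the constraint $\int_0^{2\pi}v^{-2/3}d\theta=2\pi$. By (\ref{Q}) and $2\pi\overline\kappa=-E_\omega(v^{1/3})$, its Euler--Lagrange equation expresses $v_{\theta\theta\theta\theta}$ as a smooth function of $v,v_\theta,v_{\theta\theta}$ which is affine in $v_{\theta\theta}$. So $v$ is smooth, and the preceding paragraph applies.

Inequality (\ref{four}) is invariant under scaling. By (\ref{Q}), for $L(u)=2\pi$ it says that $\overline{\kappa^2}\ge\omega^4$. Suppose that $N^2\ge6\omega^2$. If $\delta<0$, then $\overline{\kappa^2}\ge\overline\kappa^{\,2}>\omega^4$. If $\delta\ge0$, then by (\ref{var}),
$$
\overline{\kappa^2}-\omega^4=V-2\omega^2\delta+\delta^2\ge(N^2-6\omega^2)\delta+\delta^2\ge0 .
$$
Equality holds only when $\delta=V=0$.

Lastly, let $u$ be the multiple of $1+\epsilon\cos N\theta$ with $L(u)=2\pi$. Then
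$$
\delta=\frac\nu2\epsilon^2+O(\epsilon^3),\qquad V=\frac{\nu^2}2\epsilon^2+O(\epsilon^3),\qquad
\overline{\kappa^2}-\omega^4=\frac\nu2(N^2-6\omega^2)\epsilon^2+O(\epsilon^3).
$$
Hence $\nu$ cannot be increased in (\ref{var}), and (\ref{four}) fails when $N^2<6\omega^2$. The proof of Theorem \ref{thm4} is complete.

\begin{remark}
We have $2\kappa_\theta=u^2\big((u^2)_{\theta\theta\theta}+4\omega^2(u^2)_\theta\big)$. So the metrics with constant $\kappa$ are given by (\ref{ext}) when $2\omega=n$ is an integer, and by constant $u$ otherwise. For $\omega=n/2$, inequality (\ref{four}) holds exactly when $n\le4$. The case $n=1$ is Theorem 4 of \cite{NZ1}. The case $n=2$ is Theorem 3 of \cite{NZ1}, with the constant of \cite{NZ2} and without the orthogonality condition.
\end{remark}

\begin{remark}
Two questions are not answered here. We do not know whether moment conditions restore (\ref{four}) when $N^2<6\omega^2$. Nor do we know whether Theorem \ref{thm1} and Widom's inequalities are joined by a family of inequalities of fractional order.
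\end{remark}

\end{document}
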